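\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oh}{{\cal O}}
\newcommand{\F}{{\cal F}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dig}{\operatorname{dig}}

\title{Compact Oracles for Two-Commodity Mincuts and Multiway Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph with $n$ vertices and arbitrary positive edge weights. We study the following two-commodity analogue of the problem solved by the Gomory-Hu tree.

Store $G$ compactly so that, for any two pairs of vertices, the value of the cheapest cut separating both pairs can be found quickly. This is also the value of the maximum two-commodity flow.

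It has been known since 1988 that the $\Theta(n^4)$ queries have only $\Oh(n^2)$ distinct answers. Chitnis, Kamma, and Krauthgamer asked for fast data structures that match counting bounds of this kind. We know of no earlier structure that combines subcubic space with sublinear query time. We prove three results.
\begin{enumerate}
\item There is an exact oracle for this problem with $\Oh(n^2\log^4 n)$ space and $\Oh(\log^4 n)$ query time. The space is optimal up to the polylogarithmic factor.
\item The counting bounds can be matched up to polylogarithmic factors for two more problems: multiway cuts of any fixed number of terminals, with polylogarithmic query time, and cuts separating one vertex from any fixed number of others, with constant query time.
\item There is a sensitivity oracle for all-pairs mincuts in \emph{weighted} graphs with $\Oh(n^2\log^2n)$ space and $\Oh(\log n)$ query time. It handles the failure, the insertion, or any change in the weight of one edge. Earlier oracles of at most quadratic size handle only unit changes.
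\end{enumerate}
In each case the query time can be made constant at the cost of a factor $n^{\varepsilon}$ in space.
\end{abstract}

\section{Introduction}

The mincuts of a graph are highly redundant. Let $G=(V,E,w)$ be a connected undirected graph with $n$ vertices, $m$ edges, and positive weights. For $X\subseteq V$, let $c(X)$ be the total weight of the edges with exactly one endpoint in $X$. We call $X$ a \emph{cut}, and say that it \emph{separates} two vertices if it contains exactly one of them. Let $c_{s,t}$ be the least value of a cut separating $s$ and $t$. Gomory and Hu \cite{GH61} proved that $c_{s,t}$ takes at most $n-1$ distinct values. Their tree also yields a data structure of size $\Oh(n)$ that finds the value for any given pair in constant time.

The counting half of this theorem extends to cuts with more terminals. This paper concerns the data structure half. We consider the following queries, where $k$ and $\alpha$ are constants.
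\begin{itemize}
\item \textsc{Two-Pair}$(s,t;x,y)$: Report $\mu(s,t;x,y)$, the least value of a cut that separates $s$ from $t$ and also $x$ from $y$. Here $s\ne t$ and $x\ne y$, but the pairs may overlap.
\item \textsc{Multiway}$(Q)$: For $|Q|=k$, report the least weight of an edge set whose removal disconnects every two vertices of $Q$.
\item \textsc{Group}$(A,t)$: For $1\le|A|\le\alpha$, report $c_{A,t}$, the least value of a cut that contains $A$ and avoids $t$. This is $\infty$ if $t\in A$.
\item \textsc{Change}$(s,t;x,y,\Delta)$: Report the value of the $(s,t)$-mincut after $\Delta\ge -w(x,y)$ is added to the weight of $(x,y)$. A non-edge has weight $0$.
\end{itemize}
The first query is the minimum multicut problem with two demand pairs. By Hu's theorem \cite{Hu63}, $\mu(s,t;x,y)$ equals the maximum total value of an $(s,t)$-flow and an $(x,y)$-flow that share the capacities $w$.

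\paragraph{Previous Results:}
Hassin \cite{Has88} showed that multicuts with $k$ pairs take $\Oh(n^k)$ distinct values, and that multiway cuts with $k$ terminals take $\Oh(n^{k-1})$. Chitnis, Kamma, and Krauthgamer \cite{CKK16} proved the bound $\Oh(n^{\alpha+\beta-1})$ for cuts between groups of sizes $\alpha$ and $\beta$, and showed that all three bounds are tight. The upper bounds are rank arguments. They give small representations, but decoding one answer takes polynomial time \cite{Har01,CKK16}. It was asked in \cite{CKK16} whether the storage can be brought down to the number of distinct values, and whether queries can be made fast.

For fast queries, the best solutions that we know are essentially tables. For \textsc{Two-Pair}, one ancestor tree of Cheng and Hu \cite{CH91} for each pair $s,t$ gives $\Oh(n^3)$ space. For \textsc{Multiway} and \textsc{Group}, the tables of all answers take $\Oh(n^k)$ and $\Oh(n^{\alpha+1})$ space.

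Much more is known about cuts that are \emph{exactly} minimum for $s,t$. Baswana and Pandey \cite{BP22} decide in $\Oh(n^2)$ space and $\Oh(1)$ time whether an edge lies in some $(s,t)$-mincut. They obtain an all-pairs sensitivity oracle for unweighted multigraphs with the same bounds. Recently, Bhanja, Parter, and Petruschka \cite{BPP26b} gave an $\Oh(n)$ space structure that decides in $\Oh(n)$ time whether $\mu(s,t;x,y)=c_{s,t}$. When the answer is negative, neither structure gives the value of $\mu$. That value is needed once a weighted edge can fail, and Ahi et al.\ \cite{ACPPS26} list the extension of \cite{BP22} to weighted graphs as open. Storing a Gomory-Hu tree for every failure takes $\Oh(mn)$ space.

\paragraph{Our Contribution:}
All of our oracles are exact and deterministic, and their bounds do not depend on the weights. Space is counted in words, each holding an index or a value.
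\begin{enumerate}
\item {\bf Two Commodities:}~ \textsc{Two-Pair} can be answered in $\Oh(\log^4n)$ time with $\Oh(n^2\log^4n)$ space (Theorem \ref{thm:twopair}).
\item {\bf More Terminals:}~ \textsc{Multiway} can be answered in $\Oh(\log^kn)$ time with $\Oh(n^{k-1}\log^kn)$ space (Theorem \ref{thm:multiway}). \textsc{Group} can be answered in $\Oh(1)$ time with $\Oh(n^\alpha\log^\alpha n)$ space (Theorem \ref{thm:group}).
\item {\bf Weighted Sensitivity:}~ \textsc{Change} can be answered in $\Oh(\log n)$ time with $\Oh(n^2\log^2n)$ space (Theorem \ref{thm:sens}).
\end{enumerate}
Up to polylogarithmic factors, the first two items answer the question of \cite{CKK16} for two-pair multicuts, for all multiway cuts, and for all $(\alpha,1)$-group cuts. They do not answer it for multicuts with three or more pairs, or for two groups that both have size at least two. The third item settles the weighted sensitivity problem for mincut values, again up to polylogarithmic factors.

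\begin{remark}
With integer weights up to $nW$, every oracle for \textsc{Two-Pair} or \textsc{Change} needs $\Omega(n^2\log (W+1))$ bits, whatever its query time (Appendix \ref{app:lower}).
\end{remark}

\begin{remark}
For rational weights, all oracles except the one for \textsc{Multiway} can be built in polynomial time. The exception is unavoidable unless $\mathrm{P}=\mathrm{NP}$, because a single query with $k\ge3$ is NP-hard \cite{DJPSY94}.
\end{remark}

Two elementary facts about $\mu$ guide the design. They are proved in Appendix \ref{app:facts}.

\begin{fact}\label{fact:range}
The value $\mu=\mu(s,t;x,y)$ is the least weight of an edge set that disconnects both pairs. It satisfies $\max(c_{s,t},c_{x,y})\le\mu\le c_{s,t}+c_{x,y}$.
\end{fact}

\begin{fact}\label{fact:change}
Let $\nu$ be the least value of a cut that separates $s,t$ but not $x,y$. The answer to \textsc{Change}$(s,t;x,y,\Delta)$ is $\min(c_{s,t},\,\mu(s,t;x,y)+\Delta)$ if $\Delta\le0$, and $\min(c_{s,t}+\Delta,\,\nu)$ if $\Delta\ge0$.
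\end{fact}

\paragraph{Related Work:}
Weighted sensitivity oracles are known for one fixed pair \cite{BB24} and for the mincut of one fixed Steiner set \cite{Bha24}. For unit changes there are now linear space oracles \cite{BKP26,BPP26a,BPP26b}. The connectivity carcass of Dinitz and Vainshtein \cite{DV94} describes all Steiner mincuts. It relies on an inequality for three cuts, which Bhanja \cite{Bha25} applied to Steiner cuts of value minimum+1 and which we use as well. Bencz\'ur \cite{Ben95} represented near-minimum global cuts by polygons; our Lemma \ref{lem:chains} is a statement of the same flavor for Steiner cuts. Lemma \ref{lem:anti} resembles the partition of the chords of a polygon into few pairwise intersecting families \cite{ADHNU05}. Describing sets by a path or tree that they cross rarely is an idea from range searching \cite{CW89} and from Karger's mincut algorithm \cite{Kar00}.

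\paragraph{Overview of our results:}
We start from the key idea of Baswana and Pandey \cite{BP22}. They send a query to the node of the connectivity hierarchy at which $s$ and $t$ part. There the $(s,t)$-mincuts are Steiner mincuts, and a small skeleton describes how they divide the Steiner set. Every vertex of $G$ stores a constant size projection onto this skeleton. So the pair $s,t$ selects a piece of the skeleton, and the pair $x,y$ is tested against that piece. The hierarchy has linear size, which makes the total space quadratic.

An optimal cut for \textsc{Two-Pair} need not be a mincut for any pair, so it need not appear in any skeleton. We therefore replace the nodes of the hierarchy by \emph{slices}, each spanning a constant factor in connectivity. The slices still have linear total size. Assume $c_{s,t}\ge c_{x,y}$. There are two cases.

If $c_{x,y}$ is much smaller than $c_{s,t}$, then by Fact \ref{fact:range} the optimal cut is a near-minimum Steiner cut of a slice $S$. Such cuts can divide $S$ in $\Theta(|S|^2)$ ways, and we assume nothing about how they divide the other vertices. Our main structural result groups them into a near-linear number of families, so that the cuts separating any $s,t\in S$ are exactly the union of a few families. These families take the place of the skeleton. For each family we keep an ancestor tree, and the leaf of a vertex in this tree takes the place of its projection.

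If $c_{x,y}$ and $c_{s,t}$ are comparable, the optimal cut may be far from minimum, but now \emph{both} pairs lie in slices whose connectivity is within a constant factor of its value. The rank argument leaves $\Oh(n^2)$ candidate cuts. We order the slices so that the queries served by a candidate form $\Oh(1)$ boxes on average. A query then asks for the cheapest box containing a point.

\paragraph{Organization of the paper:}
Section \ref{sec:prelim} collects the tools and defines slices. Sections \ref{sec:near} and \ref{sec:boxes} prepare the two cases above, and Section \ref{sec:twopair} combines them. Section \ref{sec:more} treats multiway and group cuts, and Section \ref{sec:sens} treats weighted sensitivity.

\section{Preliminaries}\label{sec:prelim}

Values can be added and compared in constant time. A minimum over the empty set is $\infty$. We fix an integer $B$ with $2\le B\le n$ and put $L=\lceil\log_B(n+1)\rceil$. Taking $B=2$ gives $L=\Oh(\log n)$. Taking $B=\lceil n^\delta\rceil$ for a small constant $\delta>0$ gives $L=\Oh(1)$.

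A cut \emph{splits} a set $S$ if it separates two of its vertices. The set $S$ is \emph{$\tau$-connected} if every cut that splits it has value at least $\tau$. The \emph{cost} $c(\Pi)$ of a partition $\Pi$ of $V$ is the total weight of the edges between different parts. We identify a cut $X$ with the partition $\{X,V\setminus X\}$ when convenient, and write $\chi_X$ for the indicator function of $X$.

\begin{lemma}[{\cite[Problem 6.48]{Lov79}}]\label{lem:ineq}
For all $X_1,X_2,X_3\subseteq V$,
\begin{enumerate}
\item $c(X_1\cap X_2)+c(X_1\cup X_2)\le c(X_1)+c(X_2)$ \ (submodularity);
\item $c(X_1\cap X_2\cap X_3)+\sum_{i}c\big(X_i\setminus\bigcup_{j\ne i}X_j\big)\le\sum_i c(X_i)$.
\end{enumerate}
\end{lemma}

\subsection{Compact representation for a family of cuts}

\begin{lemma}[Ancestor tree \cite{CH91}]\label{lem:ancestor}
For any family ${\cal A}$ of cuts there is an $\Oh(n)$ space structure that, given $x,y\in V$, reports $\min\{c(X): X\in{\cal A}\text{ separates }x,y\}$ in $\Oh(1)$ time.
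\end{lemma}
\begin{proof}
Start with $U=V$. Divide $U$ by the cheapest member of ${\cal A}$ that splits it, label $U$ with the value of that member, and recurse on both pieces. A set that no member splits is a leaf with label $\infty$. The answer is the label of the lowest common ancestor of the leaves containing $x$ and $y$, which can be found in constant time \cite{BF00}.
\end{proof}

\subsection{Compact representation of the connectivity hierarchy}

We fix a Gomory-Hu tree $T$ on $V$ \cite{GH61}. For a directed tree edge $f=(u,v)$, let $U_f$ be the component of $T-f$ containing $u$. The weight of $f$ is $c(U_f)=c_{u,v}$, and $c_{s,t}$ is the least weight on the tree path between $s$ and $t$.

For $\theta>0$, the \emph{$\theta$-classes} are the components of $T$ after the edges of weight less than $\theta$ are deleted. Two vertices $u\ne v$ share a $\theta$-class if and only if $c_{u,v}\ge\theta$. These classes are the nodes of the hierarchy tree of Katz, Katz, Korman, and Peleg \cite{KKKP04} that is used in \cite{BP22}.

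Let $\gamma=26/25$, and let $\tau_j=\gamma^j$ for $j\in\mathbb{Z}$. For $u\ne v$, let $\lev(u,v)$ be the integer $j$ with $\tau_j\le c_{u,v}<\tau_{j+1}$. The next definition depends on a constant $C\ge2$, chosen in each application.

\begin{definition}[Slice]
Let $K$ be a $\tau_j$-class that contains at least two $C\tau_j$-classes. Choose one vertex from each of them. The set $S$ of chosen vertices is the \emph{slice} of $K$ at \emph{level} $j$. The \emph{representative} $\hat v\in S$ of a vertex $v\in K$ is the vertex chosen from its $C\tau_j$-class.
\end{definition}

\begin{lemma}\label{lem:slices}
The slice of a class $K$ at level $j$ is $\tau_j$-connected. Every partition of cost less than $C\tau_j$ puts each $v\in K$ in the same part as $\hat v$. The slices of all levels have total size $\Oh(n)$.
\end{lemma}
\begin{proof}
The first two claims follow from the definition of classes. At level $j$, the sum of $|S|-1$ over the slices is the number of $C\tau_j$-classes minus the number of $\tau_j$-classes. This is the number of tree edges with weight in $[\tau_j,C\tau_j)$. Each tree edge is counted at no more than $\lceil\log_\gamma C\rceil$ levels, and $|S|\le2(|S|-1)$.
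\end{proof}

Only $\Oh(n)$ levels have a slice. We keep them in a sorted array, along with their thresholds. For each such level and each vertex, we store its slice and representative, if any. For each pair $u,v$ we store $w(u,v)$, $c_{u,v}$, the position of $\lev(u,v)$ in the array, and a lightest edge on the tree path. We also store the sets $U_f$ as bit vectors. These tables take $\Oh(n^2)$ space, and all our oracles use them.

\section{Insights into near-minimum Steiner cuts}\label{sec:near}

This section proves the covering theorem that replaces the skeleton.

\begin{theorem}\label{thm:cover}
Let $S$ be $\tau$-connected, and let $\F$ be a family of cuts that split $S$ and have value less than $\frac{13}{12}\tau$. There are $\Oh(|S|\,BL\log n)$ subfamilies of $\F$ with the following property. For all distinct $s,t\in S$, the set of members of $\F$ that separate $s$ and $t$ is the union of at most $6L+2$ of these subfamilies.
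\end{theorem}

Fix a root $r\in S$. By taking complements, we may assume that no member of $\F$ contains $r$. The whole argument rests on one forbidden configuration.

\begin{lemma}[$3$-star Lemma]\label{lem:star}
There are no three cuts $X_1,X_2,X_3$, all avoiding $r$ and of value less than $\frac43\tau$, such that some vertex of $S$ lies in all three and, for each $i$, some vertex of $S$ lies in $X_i$ only.
\end{lemma}
\begin{proof}
Each of the four sets on the left of Lemma \ref{lem:ineq}(2) would contain a vertex of $S$ and avoid $r$. The left side would be at least $4\tau$, while the right side is less than $4\tau$.
\end{proof}

\subsection{Cuts containing a fixed Steiner vertex}

\begin{lemma}[Two-chain Lemma]\label{lem:chains}
For each $\sigma\in S\setminus\{r\}$, the set $S$ can be partitioned into two sequences with the following property. Every cut of value less than $\frac76\tau$ that contains $\sigma$ and avoids $r$ meets each sequence in a prefix, possibly empty.
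\end{lemma}
\begin{proof}
Let ${\cal G}$ be the set of these cuts. For $u,v\in S$, write $u\preceq v$ if every member of ${\cal G}$ containing $v$ also contains $u$. This is a preorder.

Suppose that $u_1,u_2,u_3$ are pairwise incomparable. For $i\ne j$ choose $X_{ij}\in{\cal G}$ that contains $u_i$ but not $u_j$. For $\{i,j,l\}=\{1,2,3\}$, put $X_i=X_{ij}\cap X_{il}$. The union $X_{ij}\cup X_{il}$ separates $\sigma$ from $r$, so submodularity gives $c(X_i)<\frac73\tau-\tau=\frac43\tau$. The vertex $\sigma$ lies in all three sets $X_i$, and $u_i$ lies in $X_i$ only. This contradicts Lemma \ref{lem:star}.

By Dilworth's theorem \cite{Dil50}, a finite order without three pairwise incomparable elements can be partitioned into two chains. Apply it to the equivalence classes of $\preceq$, and list each chain in increasing order, breaking ties arbitrarily. Members of ${\cal G}$ are closed downwards, so they meet both lists in prefixes.
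\end{proof}

We call these sequences the \emph{chains of $\sigma$}. They can be computed in polynomial time, since one mincut computation decides whether $u\preceq v$. The two prefix lengths turn a cut into a point of a grid. The cuts that separate two vertices from different chains fill two opposite quadrants. We cover these quadrants by blocks placed along antidiagonals, which lets many pairs share one subfamily.

\begin{lemma}[Antidiagonal Lemma]\label{lem:anti}
Let $(u_1,u_2,\ldots)$ and $(v_1,v_2,\ldots)$ be disjoint sequences with $p$ vertices in total. Let ${\cal A}$ be a family of cuts, each meeting both sequences in prefixes. There are $\Oh(pBL)$ subfamilies of ${\cal A}$ such that, for any two of the $p$ vertices, the set of members separating them is the union of at most $2L$ of these subfamilies.
\end{lemma}
\begin{proof}
For $X\in{\cal A}$, let $a$ and $b$ denote its prefix lengths. Thus $u_i\in X$ if and only if $a\ge i$, and $v_j\in X$ if and only if $b\ge j$.

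A cut separates $u_i$ from $u_{i'}$, where $i<i'$, exactly when $i\le a<i'$. This range is the union of two ranges whose lengths are powers of two. So for such pairs it suffices to take, for each range in $[1,p]$ whose length is a power of two, the cuts with $a$ in that range. We do the same for $b$. This gives $\Oh(p\log n)=\Oh(pBL)$ subfamilies.

Now consider a pair $u_i,v_j$, and write $[\cdot]$ for the truth value of a condition. A cut separates the pair exactly when $[a\ge i]\ne[b\ge j]$. The numbers $a,b,i,j$ are less than $B^L$. Let $\dig_\ell$ denote the digit of weight $B^\ell$ in base $B$. For $0\le\ell<L$ put $M=B^{\ell+1}$, and let $\Phi_\ell(D,e,d)$ be the set of all $X\in{\cal A}$ with
\[
\lfloor a/M\rfloor+\lfloor b/M\rfloor=D,\qquad \dig_\ell(b)\ne d,\qquad [a\bmod M\ge e]\ne[\dig_\ell(b)>d].
\]
For each $\ell$, the pair $u_i,v_j$ uses the subfamily with
\[
D=\lfloor i/M\rfloor+\lfloor j/M\rfloor,\qquad e=i\bmod M,\qquad d=\dig_\ell(j).
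\]
It also uses the $L$ mirror subfamilies obtained by exchanging the roles of the two sequences.

We first show that every member of $\Phi_\ell(D,e,d)$ separates the pair. If $\lfloor a/M\rfloor>\lfloor i/M\rfloor$, then $\lfloor b/M\rfloor<\lfloor j/M\rfloor$, so $a>i$ and $b<j$. If $\lfloor a/M\rfloor<\lfloor i/M\rfloor$, then likewise $a<i$ and $b>j$. In the remaining case both quotients agree. Then $[a\ge i]=[a\bmod M\ge e]$ and $[b\ge j]=[\dig_\ell(b)>d]$, and these differ by definition. The mirror subfamilies are symmetric.

Conversely, let $X$ separate the pair. Then $(a,b)\ne(i,j)$. Let $\ell$ be the highest position at which $a$ differs from $i$ or $b$ differs from $j$. Both quotients by $M=B^{\ell+1}$ agree. If $\dig_\ell(b)\ne\dig_\ell(j)$, the two identities above show that $X\in\Phi_\ell(D,e,d)$. Otherwise $X$ lies in the mirror subfamily.

Finally, fix $\ell$. Over all pairs, $D$ takes at most $p/M+1$ values, $e$ at most $\min(M,p)$ values, and $d$ at most $B$ values. So at most $2pB$ subfamilies $\Phi_\ell$ are used, and at most as many mirror subfamilies.
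\end{proof}

\subsection{Cuts separating an arbitrary pair of Steiner vertices}

Applying Lemma \ref{lem:anti} to the chains of every $\sigma$ would give quadratically many subfamilies. We shall apply it only to small subsets of $S$.

Let $\rho_1,\ldots,\rho_q$ be an ordering of $S\setminus\{r\}$, and put $R_i=\{\rho_1,\ldots,\rho_i\}$. The \emph{index} $\ind(X)$ of $X\in\F$ is the least $i$ with $\rho_i\in X$. It exists because $X$ splits $S$. Let $N_i$ be the union of the sets $X\cap S$ over all members $X$ of index $i$.

\begin{lemma}\label{lem:order}
The ordering can be chosen so that $|N_i|\le 2|S|/i$ for every $i$.
\end{lemma}
\begin{proof}
We choose it backwards, starting from $R_q=S\setminus\{r\}$. Suppose that the set $R_i$ is known. For $\rho\in R_i$, let $N(\rho)$ be the union of $X\cap S$ over the members $X$ with $X\cap R_i=\{\rho\}$. If a vertex belonged to $N(\rho)$ for three different $\rho$, the three cuts witnessing this would contradict Lemma \ref{lem:star}. Hence some $\rho\in R_i$ has $|N(\rho)|\le2|S|/i$. Take it as $\rho_i$. A member has index $i$ exactly when $X\cap R_i=\{\rho_i\}$, so $N_i=N(\rho_i)$.
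\end{proof}

Fix this ordering. The \emph{pivots} of $i$ are $\rho_i$ and, on each of the two chains of $\rho_i$, the first vertex that belongs to $R_{i-1}$, if there is one. So $i$ has at most three pivots.

\begin{lemma}\label{lem:pivot}
If $X\in\F$ meets $N_i$ and $\ind(X)\le i$, then $X$ contains a pivot of $i$.
\end{lemma}
\begin{proof}
If $\ind(X)=i$, then $\rho_i\in X$. Otherwise $X$ contains a vertex of $R_{i-1}$. Choose a member $Y$ of index $i$ that shares a vertex of $S$ with $X$. Then $X\cap Y$ splits $S$, so $c(X\cup Y)<\frac{13}{6}\tau-\tau=\frac76\tau$. By Lemma \ref{lem:chains}, $X\cup Y$ meets the chains of $\rho_i$ in prefixes. One of these prefixes contains a vertex of $R_{i-1}$, and hence contains a pivot lying in $R_{i-1}$. Since $Y$ avoids $R_{i-1}$, this pivot lies in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Put $N_0=S$. We take subfamilies of two kinds.
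\begin{enumerate}
\item For $0\le i\le q$ and $v\in N_i$, we take $\F(v,i)=\{X\in\F: v\in X,\ \ind(X)>i\}$.
\item For $1\le i\le q$ and each pivot $\sigma$ of $i$, we take the subfamilies given by Lemma \ref{lem:anti} for ${\cal A}=\{X\in\F:\sigma\in X\}$ and the chains of $\sigma$ restricted to $N_i$.
\end{enumerate}
By Lemma \ref{lem:order}, $\sum_i|N_i|=\Oh(|S|\log n)$. This gives the stated number of subfamilies.

Given $s$ and $t$, let $i$ be the largest index of a member containing both, or $0$ if there is no such member. Then $s,t\in N_i$. No member of index greater than $i$ contains both vertices. Hence the separating members of index greater than $i$ form exactly $\F(s,i)\cup\F(t,i)$.

A separating member of index at most $i$ contains $s$ or $t$, so it meets $N_i$. By Lemma \ref{lem:pivot}, it contains a pivot of $i$. For each pivot, the separating members that contain it are the union of at most $2L$ subfamilies of the second kind.
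\end{proof}

\section{A Compact Data Structure for Partitions of Bounded Cost}\label{sec:boxes}

We now allow the cost to exceed the connectivity by any constant factor. In return, all query vertices must come from well-connected sets. Given an ordering of $S$, a \emph{run} of a partition $\Pi$ is a maximal interval of the ordering that lies inside one part of $\Pi$. The next lemma is a form of the classical bound on the minimum spanning tree of a terminal set in terms of the cut relaxation \cite{GB93}. Appendix \ref{app:runs} gives a full proof.

\begin{lemma}\label{lem:runs}
Let $S$ be $\tau$-connected. Let $\Pi_1,\ldots,\Pi_N$ be partitions of cost less than $C\tau$, and let $z_1,\ldots,z_N\ge0$. Then $S$ has an ordering in which the numbers $p_i$ of runs of $\Pi_i$ satisfy $\sum_i z_ip_i\le(1+4C)\sum_iz_i$.
\end{lemma}

We combine this with the rank argument of Hassin \cite{Has88}. Let $S_1,\ldots,S_d$ be $\tau$-connected sets, not necessarily distinct, and let ${\cal P}$ be a family of partitions of cost less than $C\tau$. Suppose that each $\Pi\in{\cal P}$ \emph{accepts} some of the tuples in $S_1\times\cdots\times S_d$, and that acceptance of $(v_1,\ldots,v_d)$ depends only on which part of $\Pi$ contains each $v_i$. The \emph{acceptance matrix} is the corresponding $0/1$ matrix, with a row for each partition and a column for each tuple.

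\begin{lemma}\label{lem:boxes}
Let $d$ and $C$ be constants, and let the acceptance matrix have rank at most $R$ over $\mathbb{F}_2$. There is a structure of size $\Oh(R\,(BL)^d+\sum_i|S_i|)$ that reports, in $\Oh(L^d)$ time, the least cost of a partition in ${\cal P}$ accepting a given tuple.
\end{lemma}
\begin{proof}
Scan the rows by nondecreasing cost, and keep a row if it is not in the span of those already kept. Let $\Pi_1,\ldots,\Pi_N$ be the kept partitions, so $N\le R$. Every row is a sum of kept rows of no greater cost. If it has a $1$ in some column, then so does one of these rows. Hence the kept partitions give the same answers as ${\cal P}$.

We choose orderings of $S_1,\ldots,S_d$ one after another. Let $p_{i,h}$ be the number of runs of $\Pi_i$ in the ordering of $S_h$. To order $S_h$, apply Lemma \ref{lem:runs} with $z_i=p_{i,1}\cdots p_{i,h-1}$. By induction on $h$,
\[
\sum_{i=1}^N p_{i,1}\cdots p_{i,d}\le(1+4C)^dN.
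\]
A \emph{box} of $\Pi_i$ is a product of $d$ of its runs, one from each ordering. The partition accepts either all tuples of a box or none. Keep the accepted boxes, each labeled with the cost of its partition. There are $\Oh(R)$ of them, and the answer for a tuple is the least label of a box containing it.

Number the positions in each ordering from $0$. Call an interval \emph{canonical} if it has the form $[aB^\ell,(a+1)B^\ell)$ with $0\le\ell\le L$. Every interval is a union of $\Oh(BL)$ canonical intervals, and every position lies in $L+1$ of them. Break each box into $\Oh((BL)^d)$ products of canonical intervals. Store these products, each with its least label, in a static dictionary with linear space and constant lookup time \cite{FKS84}. A query looks up the $(L+1)^d$ products that contain the tuple.
\end{proof}

\section{Near-quadratic space oracle for two-commodity mincuts}\label{sec:twopair}

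In this section the slices are defined with $C=28$. For every \textsc{Two-Pair} query, fix one optimal cut; two maximum flow computations suffice to find it. Let ${\cal X}$ be the set of these $\Oh(n^4)$ cuts. It is needed only during preprocessing.

\subsection{Queries answered by a near-minimum cut}

\begin{lemma}\label{lem:nearoracle}
There is a structure of size $\Oh(n^2BL\log n)$ that, given $s,t,x,y$, returns in $\Oh(L)$ time a value $\tilde\mu\ge\mu(s,t;x,y)$. Equality holds whenever $\mu(s,t;x,y)\le\gamma\,c_{s,t}$.
\end{lemma}
\begin{proof}
For a slice $S$ at level $j$, let $\F$ consist of the members of ${\cal X}$ that split $S$ and have value less than $\frac{13}{12}\tau_j$. Apply Theorem \ref{thm:cover}, and store the ancestor tree of each subfamily. For each pair in $S$, store pointers to the trees of its $\Oh(L)$ subfamilies. The slice takes $\Oh(n|S|BL\log n+|S|^2L)$ space, so Lemma \ref{lem:slices} gives the total.

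For a query, let $j=\lev(s,t)$. The vertices $s,t$ share a $\tau_j$-class and lie in different $C\tau_j$-classes. So they have distinct representatives $\hat s,\hat t$ in one slice $S$ at level $j$. Query the ancestor trees of the pair $\hat s,\hat t$ with $x,y$, and return the least result $\tilde\mu$.

By Lemma \ref{lem:slices}, a cut of value less than $\frac{13}{12}\tau_j$ separates $s,t$ if and only if it separates $\hat s,\hat t$. So $\tilde\mu$ is the least value of a member of $\F$ that separates both query pairs, and $\tilde\mu\ge\mu$. If $\mu\le\gamma c_{s,t}$, then
\[
\mu<\gamma^2\tau_j=\tfrac{676}{625}\tau_j<\tfrac{13}{12}\tau_j .
\]
In this case the optimal cut fixed for the query belongs to $\F$, and $\tilde\mu=\mu$.
\end{proof}

\subsection{Queries for pairs of comparable connectivity}

\begin{lemma}\label{lem:balanced}
There is a structure of size $\Oh(n^2(BL)^4)$ that reports $\mu(s,t;x,y)$ in $\Oh(L^4)$ time whenever $c_{x,y}\le c_{s,t}<25\,c_{x,y}$.
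\end{lemma}
\begin{proof}
Consider an ordered pair $S,S'$ of slices at the same level $j$, allowing $S=S'$. Let ${\cal P}$ consist of the members of ${\cal X}$ of value less than $28\tau_j$. A cut $X$ accepts $(s,t,x,y)\in S\times S\times S'\times S'$ if it separates $s,t$ and also $x,y$. Over $\mathbb{F}_2$, the entry of the acceptance matrix is
\[
(\chi_X(s)+\chi_X(t))\,(\chi_X(x)+\chi_X(y)).
\]
So each column is a sum of four vectors of the form $(\chi_X(u)\chi_X(v))_{X\in{\cal P}}$ with $u\in S$ and $v\in S'$. The rank is therefore at most $|S||S'|$. We store the structure of Lemma \ref{lem:boxes} with $d=4$, in a table indexed by $S,S'$. The sum of $|S||S'|$ over all pairs is at most $(\sum_S|S|)^2=\Oh(n^2)$, which gives the space bound.

For a query, let $j=\lev(x,y)$. By Fact \ref{fact:range},
\[
\tau_j\le c_{x,y}\le c_{s,t}\le\mu<26\,c_{x,y}<26\gamma\tau_j<28\tau_j .
\]
Hence $s,t$ have representatives in one slice $S$ at level $j$, and $x,y$ have representatives in one slice $S'$ at level $j$. The optimal cut fixed for the query lies in ${\cal P}$. By Lemma \ref{lem:slices}, a member of ${\cal P}$ separates both pairs if and only if it accepts $(\hat s,\hat t,\hat x,\hat y)$. So the structure for $S,S'$ returns $\mu$ on this tuple.
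\end{proof}

To answer an arbitrary query, name the pairs so that $c_{x,y}\le c_{s,t}$. If $c_{s,t}<25c_{x,y}$, use Lemma \ref{lem:balanced}. Otherwise Fact \ref{fact:range} gives $\mu\le\frac{26}{25}c_{s,t}$, and Lemma \ref{lem:nearoracle} returns $\mu$. Since $\log n=\Oh(BL)$, the total space is $\Oh(n^2(BL)^4)$. The two choices of $B$ give our main theorem.

\begin{theorem}\label{thm:twopair}
Every weighted undirected graph on $n$ vertices has an oracle of size $\Oh(n^2\log^4n)$ that reports the minimum multicut value, and so the maximum two-commodity flow value, for any two pairs of vertices in $\Oh(\log^4n)$ time. For every fixed $\varepsilon>0$, there is also such an oracle with size $\Oh(n^{2+\varepsilon})$ and query time $\Oh(1)$.
\end{theorem}

\section{Oracles for Cuts with More Terminals}\label{sec:more}

\subsection{Multiway cut queries}

Fix $k\ge3$. We view a multiway cut for $Q$ as a partition of $V$ into $k$ parts, each containing one terminal of $Q$. Nothing is lost, because components without a terminal can be merged into any part.

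We shall enumerate the weakly connected terminals and apply Lemma \ref{lem:boxes} to the rest. To save a factor of $n$ in the rank, we need the parts of the weak terminals to avoid the slice. A gap in connectivity ensures this.

\begin{lemma}\label{lem:gap}
Let $K$ be a $\tau$-class, let $a\in Q\cap K$, and put $O=Q\setminus K$. Suppose that $c_{a,v}<\frac{\tau}{k(k+1)}$ for all $v\in O$. Then in every optimal multiway cut for $Q$, the parts of the terminals in $O$ are disjoint from $K$.
\end{lemma}
\begin{proof}
For each $v\in O$, take a $(v,a)$-mincut containing $v$. It has value less than $\tau$, so it is disjoint from $K$. The union $U$ of these cuts contains $O$, avoids $K$, and satisfies $c(U)<\tau/(k+1)$.

In an optimal partition, call a part \emph{outer} if its terminal is in $O$, and \emph{inner} otherwise. Let $W$ be the set of vertices outside $U$ that lie in outer parts. Suppose that $W$ meets $K$. Since $a\notin W$, we have $c(W)\ge\tau$. An edge leaving $W$ ends either in $U$ or in $P\setminus U$ for an inner part $P$. So for some inner part $P$, the edges between $W$ and $P\setminus U$ have weight at least $(\tau-c(U))/k>c(U)$.

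Move $W$ into $P$, and move all vertices of $U$ that lie in inner parts into one outer part. No terminal moves. Inside $U$, and also inside $V\setminus U$, this only merges parts. So every newly cut edge leaves $U$, and these edges weigh at most $c(U)$ in total. The edges between $W$ and $P\setminus U$ are no longer cut. The cost has decreased, a contradiction.
\end{proof}

Let $g=\lceil\log_\gamma (k(k+1))\rceil$, and define the slices with $C=k^2\gamma^{kg}$. Consider a slice $S$ at level $j$, an integer $h$ with $2\le h\le k$, and a set $O\subseteq V$ of size $k-h$. Let ${\cal P}(S,O)$ consist of the partitions into $k$ parts, of cost less than $C\tau_j$, in which the vertices of $O$ lie in distinct parts that avoid $S$. Name the other parts $P_1,\ldots,P_h$ in any order; they cover $S$. Such a partition accepts $(v_1,\ldots,v_h)\in S^h$ if these vertices lie in distinct parts.

\begin{lemma}\label{lem:rank}
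The acceptance matrix of ${\cal P}(S,O)$ has rank at most $|S|^{h-1}$ over $\mathbb{F}_2$.
\end{lemma}
\begin{proof}
For $v\in S$, let $e(v)=(\chi_{P_1}(v),\ldots,\chi_{P_{h-1}}(v))\in\mathbb{F}_2^{h-1}$. The $h$ parts correspond to the unit vectors and the zero vector, which are affinely independent. So the determinant with rows $e(v_i)+e(v_h)$, $1\le i<h$, is $1$ if the tuple is accepted and $0$ otherwise. Expanding it writes the column of the tuple as a sum of vectors whose entries are $\chi_{P_1}(u_1)\cdots\chi_{P_{h-1}}(u_{h-1})$, for fixed $u_1,\ldots,u_{h-1}\in S$. There are $|S|^{h-1}$ such vectors.
\end{proof}

We store the structure of Lemma \ref{lem:boxes}, with $d=h$, for every pair $(S,O)$. By Lemma \ref{lem:slices}, $\sum_S n^{k-h}|S|^{h-1}=\Oh(n^{k-1})$ for each $h$. So the space is $\Oh(n^{k-1}(BL)^k)$.

\subsubsection*{Query algorithm}
Given $Q$, choose distinct $a,b\in Q$ that maximize $c_{a,b}$, and let $j_0=\lev(a,b)$. Consider the $k-1$ levels $j=j_0-ig$ with $0\le i\le k-2$. Their intervals $[\tau_{j-g},\tau_j)$ are disjoint. So one of them contains none of the $k-2$ values $c_{a,v}$ with $v\in Q\setminus\{a,b\}$. Fix such a level $j$.

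Removing a mincut for every pair of terminals gives a multiway cut. Hence
\[
\tau_j\le c_{a,b}\le\mathrm{OPT}\le\tbinom k2c_{a,b}<k^2\gamma^{1+(k-2)g}\tau_j\le C\tau_j .
\]
These inequalities hold for every level from $j_0-(k-2)g$ to $j_0$. So all these levels have a slice, they are consecutive in our array, and $j$ can be found in constant time.

Let $K$ be the $\tau_j$-class of $a$ and $b$, let $S$ be its slice, and put $O=Q\setminus K$. We query the structure for $(S,O)$ with the representatives of the terminals in $Q\cap K$. By Lemma \ref{lem:slices}, every accepting partition is a multiway cut for $Q$. Conversely, each $v\in O$ has $c_{a,v}<\tau_{j-g}\le\tau_j/(k(k+1))$. So by Lemma \ref{lem:gap}, an optimal multiway cut lies in ${\cal P}(S,O)$, and by Lemma \ref{lem:slices} it accepts the tuple. The value returned is therefore $\mathrm{OPT}$, and the time taken is $\Oh(L^k)$.

\begin{theorem}\label{thm:multiway}
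For fixed $k\ge3$, there is an oracle of size $\Oh(n^{k-1}\log^kn)$ that reports the minimum multiway cut value of any $k$ vertices in $\Oh(\log^kn)$ time. For every fixed $\varepsilon>0$, there is also such an oracle with size $\Oh(n^{k-1+\varepsilon})$ and query time $\Oh(1)$.
\end{theorem}

\subsection{Group cut queries}

Here the Gomory-Hu tree is enough. For a nonempty set $W\subsetneq V$, let $D(W)=\max_{z\notin W}c_{W,z}$, and put $D(V)=\infty$. The point of this definition is that $D$ does not depend on $t$.

\begin{lemma}\label{lem:group}
Let $A=\{a_1,\ldots,a_\alpha\}$, with repetitions allowed, and let $t\notin A$. Then
\[
c_{A,t}=\min_{f_1,\ldots,f_\alpha} D(U_{f_1}\cup\cdots\cup U_{f_\alpha}),
\]
where $f_i$ ranges over the edges of the directed tree path from $a_i$ to $t$.
\end{lemma}
\begin{proof}
Each union $W$ on the right contains $A$ and avoids $t$. Hence $D(W)\ge c_{W,t}\ge c_{A,t}$.

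For the other direction, let $X\supseteq A$ attain $c_{A,t}$. Let $Z$ be the component of $T-X$ containing $t$. Each component of $T-Z$ equals $U_f$ for an edge $f=(u,v)$ with $u\in X$ and $v\in Z$. Call these the \emph{entry edges}. Since $X$ separates $u$ and $v$, each entry edge has $c(U_f)\le c(X)$. Let $f_i$ be the entry edge with $a_i\in U_{f_i}$. It lies on the path from $a_i$ to $t$. Put $W=\bigcup_iU_{f_i}$.

Suppose that $Y\supseteq X$ avoids $Z$, and let $f$ be an entry edge. Then $Y\cap U_f$ separates the endpoints of $f$, so $c(Y\cap U_f)\ge c(U_f)$. Submodularity gives $c(Y\cup U_f)\le c(Y)$. Adding the sets $U_{f_i}$ to $X$ one at a time, we get $c(X\cup W)\le c(X)$.

Now let $z\notin W$. If $z\in Z$, then $X\cup W$ contains $W$ and avoids $z$. Otherwise $z\in U_f$ for an entry edge $f$ with $U_f\cap W=\emptyset$, and $V\setminus U_f$ contains $W$ and avoids $z$. In both cases $c_{W,z}\le c(X)$. Hence $D(W)\le c_{A,t}$.
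\end{proof}

Take a centroid decomposition of $T$. Call a nonempty directed path \emph{canonical} if it joins a vertex and one of its $\Oh(\log n)$ centroid ancestors, in either direction. Every directed path of $T$ is a concatenation of at most two canonical paths, and we tabulate these for all pairs of endpoints. For each $\alpha$-tuple of canonical paths, store the minimum of $D(U_{f_1}\cup\cdots\cup U_{f_\alpha})$ with $f_i$ on the $i$th path. By Lemma \ref{lem:group}, $c_{A,t}$ is the least of at most $2^\alpha$ stored values.

\begin{theorem}\label{thm:group}
For fixed $\alpha\ge2$, there is an oracle of size $\Oh(n^\alpha\log^\alpha n)$ that reports $c_{A,t}$ in $\Oh(1)$ time for any vertex $t$ and any nonempty set $A$ of at most $\alpha$ vertices.
\end{theorem}

\section{Sensitivity Oracle for Weighted Graphs}\label{sec:sens}

By Fact \ref{fact:change}, Theorem \ref{thm:twopair} already handles a decrease in weight. In this section we improve the bounds for this case and also handle an increase.

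\subsection{Decrease in the weight of an edge}

Call an edge $(x,y)$ \emph{heavy} if $w(x,y)>c_{x,y}/26$, and \emph{light} otherwise.

\begin{lemma}\label{lem:heavy}
There are at most $25(n-1)$ heavy edges.
\end{lemma}
\begin{proof}
Assign a heavy edge $(x,y)$ to a lightest edge $f$ on the tree path between $x$ and $y$. It crosses the cut $U_f$, and its weight exceeds $c_{x,y}/26=c(U_f)/26$. So at most $25$ edges are assigned to $f$.
\end{proof}

For each heavy edge $(x,y)$, store the ancestor tree of the members of ${\cal X}$ that separate $x$ and $y$. It reports $\mu(s,t;x,y)$ for any $s,t$ in constant time. These trees take $\Oh(n^2)$ space in total. Light edges need only the structure of Lemma \ref{lem:nearoracle}.

\begin{lemma}\label{lem:light}
Let $(x,y)$ be light, let $-w(x,y)\le\Delta\le0$, and let $\tilde\mu$ be the value returned by Lemma \ref{lem:nearoracle}. The answer to \textsc{Change}$(s,t;x,y,\Delta)$ is $\min(c_{s,t},\tilde\mu+\Delta)$.
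\end{lemma}
\begin{proof}
By Fact \ref{fact:change}, the answer is $\min(c_{s,t},\mu+\Delta)$. If $\mu+\Delta\ge c_{s,t}$, both expressions equal $c_{s,t}$, because $\tilde\mu\ge\mu$. Otherwise we use $|\Delta|\le c_{x,y}/26\le\mu/26$. It gives $\frac{25}{26}\mu\le\mu+\Delta<c_{s,t}$. So $\mu<\gamma c_{s,t}$, and $\tilde\mu=\mu$.
\end{proof}

\subsection{Increase in the weight of an edge}

We must find the value $\nu$ of Fact \ref{fact:change}. Our tables give an $(s,t)$-mincut $X$ with $s\in X$, and test membership in it in constant time. If $X$ does not separate $x$ and $y$, then $\nu=c_{s,t}$. Otherwise the next lemma reduces the task to two \textsc{Group} queries with $\alpha=2$.

\begin{lemma}\label{lem:increase}
If $x\in X$ and $y\notin X$, then $\nu=\min(c_{\{s,y\},t},\,c_{\{t,x\},s})$.
\end{lemma}
\begin{proof}
Take a cut that contains $s$, avoids $t$, and does not separate $x,y$. It either contains $y$ or avoids $x$. So its value is at least the stated minimum.

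Conversely, suppose that $c_{\{s,y\},t}$ is finite and is attained by $Y\supseteq\{s,y\}$. The set $X\cap Y$ separates $s$ and $t$, so submodularity gives $c(X\cup Y)\le c(Y)$. The set $X\cup Y$ contains $s,x,y$ and avoids $t$. Hence $\nu\le c_{\{s,y\},t}$. The same argument with $V\setminus X$ gives $\nu\le c_{\{t,x\},s}$.
\end{proof}

Together, the structures of this section take $\Oh(n^2BL\log n)$ space and answer a query in $\Oh(L)$ time.

\begin{theorem}\label{thm:sens}
Every weighted undirected graph on $n$ vertices has an oracle of size $\Oh(n^2\log^2n)$ with the following guarantee. Given any $s,t$ and any failure, insertion, or change of weight of one edge, it reports the new $(s,t)$-mincut value in $\Oh(\log n)$ time. For every fixed $\varepsilon>0$, there is also such an oracle with size $\Oh(n^{2+\varepsilon})$ and query time $\Oh(1)$.
\end{theorem}

\section{Conclusion}

For two-pair multicuts, multiway cuts, and $(\alpha,1)$-group cuts, fast queries need only polylogarithmically more space than the worst-case number of distinct answers. Three questions are left.
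\begin{enumerate}
\item Does the same hold for multicuts with $k\ge3$ pairs, and for $(\alpha,\beta)$-group cuts with $\alpha,\beta\ge2$? An ancestor tree handles one weakly connected pair, but it cannot handle two of them or prescribe the side of a vertex.
\item Can \textsc{Two-Pair} be answered in $\Oh(1)$ time with $\Oh(n^2)$ space?
\item Our oracles report values only. Can an optimal two-pair cut itself be listed in near-linear time in $n$ from near-quadratic space?
\end{enumerate}

\appendix

\section{Proof of Facts \ref{fact:range} and \ref{fact:change}}\label{app:facts}

\begin{proof}[Proof of Fact \ref{fact:range}]
If $X$ separates $s,t$ and $Y$ separates $x,y$, then one of $X$, $Y$, and $X\triangle Y$ separates both pairs. Every edge leaving this set leaves $X$ or $Y$. Taking $X$ and $Y$ to be mincuts gives $\mu\le c_{s,t}+c_{x,y}$. The lower bound on $\mu$ is immediate.

Now let $F$ be an edge set that disconnects both pairs. Taking $X$ and $Y$ to be the components of $s$ and $x$ in $G-F$ gives $\mu\le w(F)$. Conversely, the edges leaving a cut that separates both pairs form such a set $F$.
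\end{proof}

\begin{proof}[Proof of Fact \ref{fact:change}]
The value of a cut changes by $\Delta$ if the cut separates $x,y$, and is unchanged otherwise. So the answer is $\min(\nu,\mu+\Delta)$. Both formulas follow because $c_{s,t}=\min(\nu,\mu)$.
\end{proof}

\section{Proof of Lemma \ref{lem:runs}}\label{app:runs}

\begin{proof}
For $u,v\in V$, let $d(u,v)$ be the sum of $z_i$ over all $i$ such that $u$ and $v$ lie in different parts of $\Pi_i$. This is a pseudometric. Put
\[
\Lambda=\sum_{(u,v)\in E}w(u,v)\,d(u,v)=\sum_iz_i\,c(\Pi_i)\le C\tau\sum_iz_i .
\]
For any ordering of $S$, the sum of the distances between consecutive vertices equals $\sum_iz_i(p_i-1)$. The preorder of a minimum spanning tree of $(S,d)$ makes this sum at most twice the length of the tree. So it suffices to show that the tree has length at most $2\Lambda/\tau$.

For $\theta\ge0$, join two vertices of $S$ if their distance is at most $2\theta$, and let $\kappa(\theta)$ be the number of components. By Kruskal's algorithm, the tree has length $2\int_0^\infty(\kappa(\theta)-1)\,\mathrm{d}\theta$. For each component $\Gamma$, let $W_\Gamma=\{v\in V:d(v,\Gamma)\le\theta\}$. These sets are pairwise disjoint. If $\kappa(\theta)\ge2$, each of them splits $S$. Hence for every $\theta$,
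\[
\tau\,(\kappa(\theta)-1)\le\sum_\Gamma c(W_\Gamma).
\]

An edge $(u,v)$ contributes its weight to the right side once for each endpoint that lies in a set $W_\Gamma$ not containing the other endpoint. Write $h(u)=d(u,S)$, and let $\theta^*=\frac12(h(u)+h(v)+d(u,v))$. The triangle inequality gives $\theta^*\ge\max(h(u),h(v))$. For $\theta\ge\theta^*$, the vertices of $S$ nearest to $u$ and to $v$ are within distance $2\theta$ of each other, so $u$ and $v$ lie in the same set $W_\Gamma$. Therefore $u$ contributes only for $\theta\in[h(u),\theta^*)$, and $v$ only for $\theta\in[h(v),\theta^*)$. These two intervals have total length $d(u,v)$. Integrating over $\theta$ gives $\tau\int_0^\infty(\kappa(\theta)-1)\,\mathrm{d}\theta\le\Lambda$, as required.
\end{proof}

\section{Lower bound on space}\label{app:lower}

Quadratic lower bounds of this kind are known \cite{CKK16,BB24,Bha24}. We include a short argument for completeness. Give the pairs among $n-1$ vertices arbitrary weights from $\{0,\ldots,W\}$, where $0$ means a non-edge. Join each of these vertices to a new vertex $z$ by an edge of weight $nW$.

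Removing a vertex from a cut that avoids $z$ saves $nW$ and adds less than $nW$. So for distinct $u,v\ne z$,
\[
\mu(u,z;u,z)=c(\{u\}),\qquad \mu(u,z;v,z)=c(\{u\})+c(\{v\})-2w(u,v).
\]
The same two values are the answers to \textsc{Change}$(u,z;u,v,\Delta)$ for $\Delta=0$ and $\Delta=2nW$. Either oracle therefore determines all the weights, and so needs at least $\binom{n-1}{2}\log_2(W+1)$ bits on some input.

\end{document}
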